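# Relaxation slower than any power in translation-invariant spin lattices

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove that a spin system without disorder can resist relaxation to all orders in an arbitrary local perturbation. Consider spins ½ in any dimension, with a translation-invariant classical interaction whose many-body couplings decay exponentially. For almost every such interaction, and every finite-range quantum perturbation of small strength $\lambda$, the infinite-temperature polarization stays close to its initial value up to the time $\exp[c\ln^2(1/\lambda)/\ln\ln(1/\lambda)]$. The bound is uniform in the wave vector and in the size of a large system. The reason is that a typical spin configuration can be assembled from its local patterns in essentially one way. For chains with interactions of finite range $K$, the same mechanism protects a polarization plateau up to a perturbative order exponential in $K$, for system sizes up to doubly exponential in $K$.

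## I. Introduction

Strong disorder can keep an isolated quantum system from thermalizing for extremely long times. Whether interactions alone can do the same is a long-standing question. Translation-invariant models with a classical energy $H_0$ and a weak quantum term $\lambda V$ show signatures of localization [1,2]. These are expected to be transient, because resonant regions can move [3] and because generic perturbations restore transport at infinite time [4]. The question is then how long the transient can last.

Michailidis et al. [5] studied this question for spin chains by degenerate perturbation theory (DPT). They found numerically that "blocking regions" produce plateaus in the decay of polarization. From ranges $K=3,4$ they conjectured that a generic range-$K$ interaction suppresses relaxation by a range-$R$ hopping up to order $K-R$, with delocalization at the next order. The resulting relaxation time is a fixed power of $1/\lambda$.

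Slowness beyond all powers has been proved in two other settings. The first comprises clean systems of bosons or classical oscillators, where an infinite on-site state space supplies thermal disorder [6–8]. The second comprises spin systems with random or otherwise non-resonant potentials [9–11]. For example, Ref. [9] reaches the time $\exp[c\ln^{2-\epsilon}(1/\lambda)]$ in a random-field chain. Neither setting covers clean spins: they have two states per site, and displacing an isolated flipped spin is always exactly resonant. Exact disorder-free localization [12] and fragmentation by dipole conservation [13] rely on conservation laws that a generic perturbation breaks. The frozen states of Ref. [14] are stable to all orders, but form a vanishing fraction of the Hilbert space.

Here we prove that a fixed translation-invariant spin-½ Hamiltonian can have a relaxation time longer than every power of $1/\lambda$, at infinite temperature and for all finite-range perturbations. To our knowledge this is the first such result with a finite on-site dimension. The behavior is generic, occurs in every dimension, and lasts at least as long as the time proved in Ref. [9] with disorder. We also show that finite-range models are much slower than suggested in Ref. [5], over a wide range of parameters.

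The physical picture is that of a jigsaw puzzle. Each local pattern of spins has its own energy, so resonant processes almost never create a pattern that is not already present nearby. The patterns of a typical configuration fit together in only one way, so the configuration cannot rearrange. This uniqueness principle is borrowed from sequence reconstruction and shotgun assembly [15,16]. The strategy of removing non-resonant terms and then studying the connectivity of the remaining ones is due to De Roeck and Huveneers [6]. Our new ingredient is a proof that the stock of available patterns hardly grows, however the spins inside a large box rearrange.

Section II defines the model and states the main theorem. Section III sets up the perturbation theory, Sec. IV constructs the blocking regions, and Sec. V completes the proof. Section VI treats finite-range models, and Sec. VII concludes. The appendices contain the probability estimates and the proof of the finite-range plateau.

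## II. A model with slow dynamics at all orders

Consider spins ½ on the torus $\mathbb Z_L^d$. Distances are taken in the maximum norm, and $B_r$ is the ball of radius $r$ about the origin. Configurations $\sigma$, with $\sigma_x=\pm1$, label the eigenbasis of the Pauli operators $\sigma^{(3)}_x$.

Let $Q_k=\{0,\dots,k-1\}^d$. A *word of size $k$* is a pattern of signs on $Q_k$, and $\sigma[x,k]$ is the word that $\sigma$ shows on the cube $x+Q_k$. The Hamiltonian is $H=H_0+\lambda V$, with

$$
H_0|\sigma\rangle=\sum_{k=1}^{L}\sum_x J(\sigma[x,k])\,|\sigma\rangle,\qquad V=\sum_xV_x. \tag{1}
$$

Each $V_x$ is Hermitian, acts on $x+Q_R$ and has norm at most one. Nothing else is assumed about $V$.

There is one real coupling $J(w)$ for each word $w$. Statements about typical couplings refer to independent $J(w)$, uniform on $[-\varepsilon_k,\varepsilon_k]$ for words of size $k$. The same couplings act at every $x$, so every realization of $H_0$ is exactly translation invariant.

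Write $\|B\|_2^2=2^{-L^d}\operatorname{tr}B^\dagger B$. We probe relaxation with $A=\sum_xa_x\sigma^{(3)}_x$, where $\sum_x|a_x|^2=1$, and

$$
D(t)=2^{-L^d}\operatorname{Re}\operatorname{tr}\big(A(t)^\dagger A\big)=1-\tfrac12\|A(t)-A\|_2^2. \tag{2}
$$

Single spins and all Fourier modes are special cases. This is the diagnostic of Ref. [5], except that the trace runs over all magnetization sectors, since $V$ need not conserve magnetization. Throughout, $u=\ln(1/\lambda)$.

**Theorem 1.** *Fix $d$, $R$ and $\varepsilon_k=\exp(-\kappa k^a)$ with $\kappa,a>0$. There are $c,C>0$ such that for almost every $J$ there is $\lambda_0>0$ with the following property. For all $0<\lambda<\lambda_0$, all $L\ge u^C$, and all $V$, $A$ and $t$,*

$$
1-D(t)\le e^{-cu^\gamma}+(t/T)^2,\qquad T=\exp\!\Big(\frac{c\,u^2}{\ln u}\Big), \tag{3}
$$

*where $\gamma=\min(1,d/a)$. The same holds if any fixed finite-range translation-invariant diagonal interaction is added to $H_0$.*

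For exponential decay, $a=1$, the first term is $\lambda^c$. By taking $\kappa$ large, we see that any finite-range classical model, including those of Ref. [5], acquires this behavior after an arbitrarily small translation-invariant change.

The theorem follows from an estimate at fixed $\lambda$, which involves three lengths. We track words of size $K$, keep couplings up to size $\rho$ in the energy denominators, and treat couplings beyond size $M$ as negligible.

**Proposition.** *Fix an integer $b\ge1$. There are $c,C>0$, depending only on $d,R,b$, such that the following holds. Let the integers $K\le\rho\le\min(bK,M)$ satisfy*

$$
\varepsilon_K\ge\lambda^{1/8},\qquad \sum_{k>\rho}\varepsilon_k\le\lambda,\qquad C\le M\le\eta^{-c},\qquad\text{where }\ \eta=\lambda+2^{-K^d}. \tag{4}
$$

*Then, outside a set of couplings of probability at most $\eta^c$, for all $L\ge M^C$ and all $V,A,t$,*

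$$
\|A(t)-A\|_2\le\eta^c+|t|\Big(\lambda\, e^{-c\min(u^2/\ln M,\;M)}+M^C\sum_{k>M}k^{2d}\varepsilon_k\Big). \tag{5}
$$

*The couplings of size smaller than $K$ may be fixed arbitrarily.*

In the proof we use the parameters

$$
\begin{gathered}
\delta=\lambda^{1/2},\qquad m=\min\big(M,\lfloor c_1u/\ln M\rfloor\big),\qquad s=mR^d,\\
\ell=3mM,\qquad g=4MsK^d,\qquad n=10\ell(g+1),
\end{gathered} \tag{6}
$$

where $c_1=c_1(d,R,b)$ is fixed in Appendix A. The integer parameters in (6) are all at most $M^C$. Here and below, $C$ may change from line to line but does not depend on the constant $c$ in (4). We choose $c$ last, so that $m\ge1$ and each power $M^C$ that occurs is smaller than the required small power of $1/\eta\le1/\lambda$. The condition $L\ge M^C$ ensures that no box below wraps around the torus.

## III. Degenerate perturbation theory with error bounds

Split $H=H_\rho+W+H_{\rm far}$. Here $H_\rho$ contains the couplings of size $k\le\rho$, and $H_{\rm far}$ those of size $k>M$. The term $W$ consists of $\lambda V$ and the remaining couplings.

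Let $\sigma^X$ be $\sigma$ with the spins in $X$ flipped, and let $\Delta_X(\sigma)$ be the change in the energy $H_\rho$ under this flip. It depends only on spins within distance $\rho$ of $X$. We call $\sigma\to\sigma^X$ a *move* if

$$
1\le|X|\le s,\qquad \operatorname{diam}X\le\ell,\qquad|\Delta_X(\sigma)|<\delta. \tag{7}
$$

The reverse of a move is a move.

The next lemma dresses any function that is almost conserved by moves into an almost conserved operator. It is a Schrieffer–Wolff transformation [17] with a resonance threshold. We write $\mathbb P_\sigma$ for the uniform measure on configurations.

**Lemma 1.** *Let $F$ be a real function of the spins in $B_{n+\rho}$ with $|F|\le1$, regarded as a diagonal operator. Let $\mathcal G$ be a set of configurations such that $F(\sigma)=F(\tau)$ whenever $\sigma,\tau\in\mathcal G$ are joined by a move. Then there is an operator $O$, supported in $B_{M^C}$, with $\|O-F\|\le\lambda^{1/4}$ and*

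$$
\|[H-H_{\rm far},O]\|_2\le M^C\lambda\big(\mathbb P_\sigma(\mathcal G^c)^{1/2}+\lambda^{m/4}\big). \tag{8}
$$

*Proof. The rotation.* Every operator has a unique form $B=\sum_XT_Xf_X$, where $T_X|\sigma\rangle=|\sigma^X\rangle$ and $f_X$ is diagonal. The norm $\|B\|_*=\sum_X\max|f_X|$ is submultiplicative and dominates the operator norm.

Let $W_{\rm in}$ collect the terms of $W$ whose cube meets $B_{n+\rho+\ell}$, and let $W_{\rm out}=W-W_{\rm in}$. By (4), $\|W_{\rm in}\|_*\le\omega:=M^C\lambda$. Put $\theta=20\omega/\delta$, so that $\theta\le\lambda^{1/4}$.

Let $\mathcal R$ be the map that multiplies each $f_X$ by the indicator of $|\Delta_X|<\delta$. If $\mathcal RY=0$, let $\Gamma Y$ be obtained by dividing each $f_X$ by $-\Delta_X$. Then $[\Gamma Y,H_\rho]=Y$ and $\|\Gamma Y\|_*\le\|Y\|_*/\delta$. For a power series $Y=\sum_{k\ge1}z^kY_k$ and $S=\Gamma Y$, we have

$$
e^S(H_\rho+zW_{\rm in})e^{-S}=H_\rho+Y+N,\qquad
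N=\sum_{i\ge1}\frac{\operatorname{ad}_S^iY}{(i+1)!}+z\,e^{\operatorname{ad}_S}W_{\rm in}. \tag{9}
$$

The coefficient $N_k$ involves only $Y_1,\dots,Y_{k-1}$. We can therefore define recursively $Y_k=-(1-\mathcal R)N_k$ and $Z_k=\mathcal RN_k$. The right side of (9) becomes $H_\rho+Z$, with $Z=\sum_kz^kZ_k$. By induction, $Y_k$ and $Z_k$ are Hermitian and $S_k$ is anti-Hermitian.

Set $\alpha_k=(2/\delta)\sum_{i\le k}\|N_i\|_*\theta^{-i}$, with $\alpha_0=0$. Since $\operatorname{ad}_{S_i}$ has norm at most $2\|N_i\|_*/\delta$, Eq. (9) gives

$$
\alpha_k\le e^{\alpha_{k-1}}-1-\alpha_{k-1}+\tfrac1{10}e^{\alpha_{k-1}}.
$$

Hence $\alpha_k\le1/5$ for all $k$, and the series converge for $|z|\le1/\theta$. Define $O=e^{-S}Fe^S=F+\sum_{k\ge1}z^kO_k$. We obtain

$$
\sum_{k\ge1}\|Z_k\|\,\theta^{-k}\le\frac{\delta}{10},\qquad \sum_{k\ge1}\|O_k\|\,\theta^{-k}\le e^{1/5}-1<1. \tag{10}
$$

From now on $z=1$. In particular $e^S$ is unitary and $\|O-F\|\le\theta$.

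*Locality.* Say that a term $T_Xf$ has order $k$ if two conditions hold. First, $|X|\le kR^d$. Second, some set $\Omega$ of diameter at most $3Mk$ contains the $\rho$-neighborhood of $X$ and all sites on which $f$ depends.

The operator $W_{\rm in}$ is a sum of terms of order one. The maps $\mathcal R$ and $\Gamma$ preserve the order and the set $\Omega$. Two terms with disjoint sets $\Omega$ commute. Otherwise their orders add under commutation, and the sets are joined. Thus $S_k$ and $Z_k$ are sums of terms of order $k$. This has three consequences:

- Every nonzero off-diagonal matrix element of $Z_{\le m}=\sum_{k\le m}Z_k$ is a move.
- For $k\le m$, $O_k$ is supported in $B_{n+\rho+\ell}$ and so commutes with $W_{\rm out}$.
- The full operator $O$ is supported in $B_{n+\rho+\ell+2M}$.

*The commutator.* Since $[H_\rho,F]=0$, we have $[H_\rho+W_{\rm in},O]=e^{-S}[Z,F]e^S$. Let $\Pi$ project on $\mathcal G$. By the first consequence and the hypothesis on $F$, the operator $G=[Z_{\le m},F]$ satisfies $\Pi G\Pi=0$. So $G=(1-\Pi)G+\Pi G(1-\Pi)$, and by (10),

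$$
\|G\|_2\le2\|G\|\,\|1-\Pi\|_2\le8\omega\,\mathbb P_\sigma(\mathcal G^c)^{1/2}.
$$

The orders $k>m$ contribute at most $2\sum_{k>m}\|Z_k\|\le4\omega\theta^m$. Finally,

$$
\|[W_{\rm out},O]\|\le M^C\lambda\sum_{k>m}\|O_k\|\le M^C\lambda\,\theta^{m+1},
$$

because the terms of $W_{\rm out}$ that meet the support of $O$ have total norm at most $M^C\lambda$. Adding the three bounds gives (8). ∎

## IV. Blocking regions

We now construct $F$ and $\mathcal G$. Call a move *internal* if $X\subset B_n$. Let $\mathcal C(\sigma)$ be the class of configurations reachable from $\sigma$ by internal moves, and define

$$
F(\sigma)=\begin{cases}\sigma_0&\text{if }\tau_0=\sigma_0\text{ for all }\tau\in\mathcal C(\sigma),\\0&\text{otherwise.}\end{cases} \tag{11}
$$

Similar test functions are used for kinetically constrained models [18]. This $F$ depends only on the spins in $B_{n+\rho}$, and internal moves conserve it. The danger is a move at the edge of the box, which might trigger a cascade that reaches the origin.

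Let $\Lambda$ be the set of positions $x$ with $x+Q_K\subset B_{n+\rho}$. The *dictionary* of $\sigma$ is

$$
\mathcal D(\sigma)=\{\tau[x,K]:\ \tau\in\mathcal C(\sigma),\ x\in\Lambda\}. \tag{12}
$$

Write $\mathbf 1=(1,\dots,1)$. The *head* of a word $\tau[x,K]$ is $\tau[x,K-1]$, and its *tail* is $\tau[x+\mathbf 1,K-1]$. Thus the tail of the word at $x$ is the head of the word at $x+\mathbf 1$. A position $x\in\Lambda$ is a *branch point* if $\mathcal D(\sigma)$ contains a word other than $\sigma[x,K]$ with the same head or the same tail.

**Lemma 2.** *Suppose that the positions $y+i\mathbf 1$, $0\le i\le2\ell$, lie in $\Lambda$ and that none is a branch point. Then every $\tau\in\mathcal C(\sigma)$ agrees with $\sigma$ on all the cubes $y+i\mathbf 1+Q_K$.*

*Proof.* Suppose that the agreement holds before an internal move, and let $\tau$ be the configuration after it. The two end cubes are at distance $2\ell-K+1>\ell$, so the move misses one of them.

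Say it misses the first. Then $\tau[y+\mathbf 1,K]$ has the same head as $\sigma[y+\mathbf 1,K]$, and it belongs to $\mathcal D(\sigma)$. As $y+\mathbf 1$ is not a branch point, the two words are equal. Repeating this step covers the whole segment. If the move misses the last cube, we argue backwards using tails. Induction on the number of moves completes the proof. ∎

Consider the $g$ annuli

$$
\{x:\ r-2\ell\le|x|\le r+3\ell\},\qquad r=10\ell,\,20\ell,\,\dots,\,10g\ell. \tag{13}
$$

They lie in $\Lambda$ and are $5\ell$ apart. Let $\mathcal G$ be the set of configurations for which at least one annulus has no branch point. For such an annulus, Lemma 2 shows that internal moves never change the shell $r\le|y|\le r+\ell$. This shell is our blocking region.

**Lemma 3.** *If $\sigma,\tau\in\mathcal G$ are joined by a move, then $F(\sigma)=F(\tau)$.*

*Proof.* This is clear for an internal move. Any other move flips a site outside $B_n$, so $\sigma$ and $\tau$ agree on $B_{n-\ell}$.

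Suppose $F(\sigma)=0$, and take a sequence of internal moves from $\sigma$ that flips the origin. None of them touches the blocking shell of $\sigma$, and none is wide enough to straddle it. Each therefore lies wholly inside or wholly outside the shell.

The inside moves depend only on spins in $B_{r+\ell}$, since $\rho\le\ell$. The outside moves do not change those spins. So the inside moves alone form a valid sequence, starting from any configuration that agrees with $\sigma$ on $B_{r+\ell}$. This includes $\tau$, and hence $F(\tau)=0$.

By symmetry, $F(\tau)=0$ implies $F(\sigma)=0$. If neither vanishes, both equal $\sigma_0$. ∎

It remains to show that blocking shells are present with overwhelming probability. The following estimate is proved in Appendix A.

**Lemma 4.** *Let $\mathbb P$ be the joint law of the couplings and of an independent uniform configuration. Put $p=\lambda^{1/4}$ and $q=|B_{n+\rho}|^2\,2^{-(K-1)^d/2}$. Then*

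$$
\mathbb P(F=0)\le p+q,\qquad \mathbb P(\mathcal G^c)\le p^M+q^M. \tag{14}
$$

## V. Polarization decay

### A. Almost conserved spins

We prove the Proposition. Condition (4) forces $K$ to be large, so $(K-1)^d\ge K^d/2$. Hence

$$
\zeta:=p+q\le M^C\eta^{1/4}\le\eta^{1/8}\le e^{-4}.
$$

By Lemma 4 and Markov's inequality, outside a set of couplings of probability $\zeta^{1/2}+\zeta$,

$$
\|\sigma^{(3)}_0-F\|_2^2=\mathbb P_\sigma(F=0)\le\zeta^{1/2},\qquad \mathbb P_\sigma(\mathcal G^c)\le\zeta^{M-1}\le e^{-2M}. \tag{15}
$$

The exceptional set does not depend on $V$ or $L$. By translation invariance of $H_0$, the same bounds hold for the construction centered at any site $x$. Lemmas 1 and 3 then give operators $O_x$, supported within distance $M^C$ of $x$, with

$$
\|\sigma^{(3)}_x-O_x\|_2\le2\eta^{1/32},\qquad \|[H-H_{\rm far},O_x]\|_2\le M^C\lambda\big(e^{-M}+\lambda^{m/4}\big). \tag{16}
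$$

Removing the identity component of $O_x$ preserves both bounds, so we take $O_x$ traceless. The couplings of size $k>M$ contribute to $[H,O_x]$ an operator supported within distance $M^C+k$ of $x$, of norm at most $M^Ck^d\varepsilon_k$.

Traceless operators with disjoint supports are orthogonal. So if each $G_x$ is traceless and supported within distance $r$ of $x$, then

$$
\Big\|\sum_xa_xG_x\Big\|_2\le(4r+1)^{d/2}\max_x\|G_x\|_2. \tag{17}
$$

Put $\tilde A=\sum_xa_xO_x$. Unitary invariance of the norm gives the standard bound [19]

$$
\|A(t)-A\|_2\le2\|A-\tilde A\|_2+|t|\,\|[H,\tilde A]\|_2.
$$

Apply (17) to the two quantities in (16), and separately to each size $k>M$. The result is

$$
\|A(t)-A\|_2\le M^C\eta^{1/32}+|t|\,M^C\Big(\lambda e^{-M}+\lambda^{1+m/4}+\sum_{k>M}k^{2d}\varepsilon_k\Big).
$$

By (6), $um\ge\min\big(M,\ c_1u^2/(2\ln M)\big)$. By (4), the powers of $M$ multiplying $\eta^{1/32}$, $e^{-M}$ and $\lambda^{m/4}$ can be absorbed by reducing the exponents. This proves (5). The couplings of size smaller than $K$ entered only through $H_\rho$, and Appendix A does not use their distribution. ∎

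### B. Relaxation time

We prove Theorem 1. It suffices to treat $\lambda=e^{-u}$ with integer $u$, because intermediate values of $\lambda$ are covered by rescaling $V$. Choose

$$
K=\big\lfloor(u/8\kappa)^{1/a}\big\rfloor,\qquad b=\big\lceil32^{1/a}\big\rceil,\qquad\rho=bK,\qquad M=\big\lceil u^{3+3/a}\big\rceil.
$$

Then $\varepsilon_K\ge\lambda^{1/8}$. For large $u$ we have $\rho\le M$ and $\kappa\rho^a\ge2u$, which gives $\sum_{k>\rho}\varepsilon_k\le\lambda$. Moreover $\eta\le2e^{-c'u^\gamma}$ for some $c'>0$, while $M$ is a power of $u$. So (4) holds for all large $u$.

The exceptional probabilities $\eta^c$ are summable over $u$. By the Borel–Cantelli lemma, almost every $J$ satisfies (5) for all large $u$.

In (5), the term $M^C\sum_{k>M}k^{2d}\varepsilon_k$ is at most $e^{-\kappa u^3/2}$, and $\min(u^2/\ln M,M)$ is at least a constant times $u^2/\ln u$. Inserting this into (2) gives (3). An added finite-range interaction only changes couplings of size smaller than $K$ once $u$ is large, so the last claim also follows. ∎

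## VI. Finite-range models

We return to the setting of Ref. [5], where $H_0$ has a finite range $K$. Take $\varepsilon_K=1$ and $\varepsilon_k=0$ for $k>K$, with arbitrary couplings of smaller size.

**Theorem 2.** *There are $c,C>0$, depending only on $d$ and $R$, with the following property. Let $K\ge C$, $\lambda\le K^{-C}$ and $\eta=\lambda+2^{-K^d}$. Outside a set of couplings of probability at most $\eta^c$, for all $L\ge(Ku)^C$ and all $V,A,t$,*

$$
1-D(t)\le\eta^c+(t/T)^2,\qquad T=\frac1\lambda\exp\Big[c\min\Big(\frac{u^2}{\ln(Ku)},\;2^{cK^d}\Big)\Big]. \tag{18}
$$

*Proof.* Apply the Proposition with $b=1$, $\rho=K$ and $M=\lfloor\min(Ku^2,\eta^{-c})\rfloor$. The hypotheses ensure $M\ge K$, so (4) holds, and the sum over $k>M$ vanishes. We have $\ln M\le2\ln(Ku)$. Since $\lambda^{-c}$ exceeds a constant times $u^2$, $M$ is at least a constant times $\min(u^2,2^{cK^d})$. Equation (18) follows after adjusting the constants. ∎

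As long as $u^2\le2^{cK^d}$, the time $T$ is at least $\lambda^{-cu/\ln(Ku)}$. This exponent exceeds the conjectured order $K-R$ once $u$ is a large multiple of $K\ln K$. At the upper end of the window it is exponential in $K^d$.

Reference [5] also evolves the system to infinite time with the order-$m$ DPT Hamiltonian $H^{[m]}$, and measures the saturation plateau of $D$. We can bound this plateau directly.

Call $H_0$ *incommensurate* if any two configurations of equal energy contain each word of size $K$ equally often. This holds for almost every choice of couplings. It also holds when all products of $\sigma^{(3)}$ of range at most $K$ appear with rationally independent coefficients, because the word counts are linear combinations of the lattice sums of these products.

**Theorem 3.** *Let $d=1$, let $K$ exceed an absolute constant, and let $H_0$ be incommensurate of range $K$. Put $\ell=\lfloor2^{K/50}\rfloor$. Let $H_{\rm eff}$ be a Hermitian operator that commutes with $H_0$ and only connects configurations differing on a set of diameter at most $\ell$. If $2^{K/20}\le L\le e^{\ell}$, then the evolution under $H_{\rm eff}$ satisfies*

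$$
D(t)\ge1-2^{-K/5}\qquad\text{for all }t\text{ and all }A. \tag{19}
$$

The proof is in Appendix B. The terms of $H^{[m]}$ are nested commutators of at most $m$ operators, each acting on at most $2K+R$ consecutive sites. The theorem therefore covers every order

$$
m\le\ell/(2K+R).
$$

For large $K$ and fixed $R$, the delocalization at order $K-R+1$ proposed in Ref. [5] thus does not occur at any of these sizes, which extend to doubly exponential in $K$.

## VII. Conclusion

We have shown that weakly perturbed classical spin systems without disorder can relax more slowly than any power of the perturbation, at infinite temperature and in every dimension. Within the class (1), with exponentially or stretched-exponentially decaying couplings, this is the behavior of almost every interaction. The blocking regions are not special states: they are ordinary stretches of a random configuration whose local patterns do not repeat.

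Several questions remain open. Our bounds on the relaxation time are lower bounds, and they are compatible with eventual delocalization by mobile resonant regions [3]. The proof needs an independent coupling for each word, so it does not cover purely two-body interactions. Its constants are too large to say anything about $K=3$ or $4$. Finally, Theorem 3 does not decide the strict limit $L\to\infty$ at fixed $K$, in which the conjecture of Ref. [5] was phrased. A sufficiently long chain contains regions where all words repeat, and our argument does not stop those from moving.

## Appendix A: Probability of blocking

We prove Lemma 4. Branch points have two sources: words created by the moves, and overlaps that are already repeated in $\sigma$.

**New words.** Let $\mathcal D_0=\{\sigma[x,K]:x\in\Lambda\}$, and call the elements of $\mathcal D(\sigma)\setminus\mathcal D_0$ *new*. We claim that for each fixed $\sigma$ and $1\le j\le M$,

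$$
\mathbb P_J\big(\text{there are more than }(j-1)sK^d\text{ new words}\big)\le p^j. \tag{A1}
$$

Say that $\tau$ is *compatible* with a set of words if all the words $\tau[x,K]$, $x\in\Lambda$, belong to that set. Suppose that $\mathcal D_0\subset\mathcal D_{i-1}\subsetneq\mathcal D(\sigma)$. Then some path of internal moves from $\sigma$ leaves the configurations compatible with $\mathcal D_{i-1}$. Let $\tau\to\tau^X$ be the first move that does so. Define $\mathcal D_i$ by adding the words that $\tau^X$ shows on the cubes meeting $X$.

Each step adds at least one word and at most $sK^d$ words. On the event in (A1), we can therefore perform $j$ steps.

The *record* of a step consists of $X$ and the restriction of $\tau$ to the $\rho$-neighborhood of $X$. Given $\mathcal D_{i-1}$, the record determines $\mathcal D_i$. It also determines the energy change $\Delta_i$ as a linear form in the couplings.

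We count all records that come from some $\tau$ compatible with $\mathcal D_{i-1}$ and some flip that produces a word outside $\mathcal D_{i-1}$. We ignore the energy condition, so the count does not depend on $J$. There are at most $|B_n|^s$ choices of $X$. The ball of radius $\rho$ about a site of $X$ is covered by at most $(2b+1)^d$ cubes of size $K$ contained in it, and each of these shows a word of $\mathcal D_{i-1}$. The number of records at each step is thus at most

$$
\mathcal N=|B_n|^s\big(|\Lambda|+MsK^d\big)^{s(2b+1)^d}\le M^{C_1m}.
$$

The constant $C_1$ depends only on $d,R,b$, since this bound uses only $m\le M$. We fix $c_1=1/(8C_1)$ in (6), which gives $\mathcal N\le\lambda^{-1/8}$.

Now fix one of the at most $\mathcal N^j$ sequences of records, and pick $w_i\in\mathcal D_i\setminus\mathcal D_{i-1}$ for each $i$. Every size-$K$ word that enters $\Delta_i$ lies in $\mathcal D_i$. Hence $J(w_i)$ does not appear in $\Delta_1,\dots,\Delta_{i-1}$. Its coefficient in $\Delta_i$ is a positive integer, because $w_i$ is present after the flip and absent before it.

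Condition on all other couplings, and integrate over $J(w_j),J(w_{j-1}),\dots,J(w_1)$ in this order. The probability that $|\Delta_i|<\delta$ for all $i$ is at most $(\delta/\varepsilon_K)^j$. Since $\mathcal N\delta/\varepsilon_K\le\lambda^{1/4}$, a union bound proves (A1).

**Repeats.** Call $y$ a *repeat* if $\sigma[y,K-1]=\sigma[y',K-1]$ for some $y'\ne y$, with both cubes inside $B_{n+\rho}$. We claim that

$$
\mathbb P_\sigma\big(\text{there are }j\text{ repeats with disjoint cubes}\big)\le q^j. \tag{A2}
$$

There are at most $|B_{n+\rho}|^{2j}$ choices of the repeats $y_i$ and their partners $y_i'$. For a given choice, form a graph by joining $y_i+h$ to $y_i'+h$ for all $h\in Q_{K-1}$. The configuration must be constant on each connected component. A component with $\nu\ge2$ sites is constant with probability $2^{1-\nu}\le2^{-\nu/2}$. These components cover the $j$ disjoint cubes, hence at least $j(K-1)^d$ sites. This proves (A2).

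**Branch points.** Suppose that neither $x$ nor $x+\mathbf 1$ is a repeat. Then no other word of $\mathcal D_0$ shares a head or a tail with $\sigma[x,K]$, so only a new word can make $x$ a branch point. Each new word does this for at most two such positions, one through its head and one through its tail.

If there are no repeats and no new words, there are no branch points, and Lemma 2 gives $F\neq0$. The case $j=1$ of (A1) and (A2) thus yields the first bound in (14).

If $\sigma\notin\mathcal G$, each of the $g$ annuli contains a branch point. Outside an event of probability $p^M$ there are at most $(M-1)sK^d$ new words, and they account for at most $g/2$ annuli. At least $g/2\ge M$ annuli then contain a point $x$ such that $x$ or $x+\mathbf 1$ is a repeat. These repeats have disjoint cubes, since the annuli are $5\ell$ apart. By (A2) this has probability at most $q^M$, which proves the second bound. ∎

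## Appendix B: The plateau at high orders

We prove Theorem 3. In this appendix a *move* is any change on a set of diameter at most $\ell$ that preserves all counts of size-$K$ words. Every nonzero off-diagonal matrix element of $H_{\rm eff}$ is a move. Put $n=100\ell^2$. For large $K$ we have $K\le\ell$ and $L\ge3n$.

**Walls are common.** Here $y$ is a *repeat* if $\sigma[y,K-1]$ occurs at another position within distance $n$. If none of $x,\dots,x+2\ell+1$ is a repeat, we call the $2\ell+K$ sites covered by the words at $x,\dots,x+2\ell$ a *wall*. A configuration is *walled* if every arc of $10\ell^2$ sites contains a wall.

For large $K$,

$$
q:=(2\ell+2)(2n)\,2^{-(K-1)/2}\le2^{-K/3}.
$$

By the argument for (A2), a given site is covered by no wall with probability at most $q$. If an arc of $10\ell^2$ sites has no wall, each of its $\ell$ consecutive pieces of length $10\ell$ has a repeat among its first $2\ell+2$ positions. These repeats have disjoint cubes. So $\sigma$ fails to be walled with probability at most $Lq^\ell$.

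**Walls are permanent.** Let $\sigma$ be walled. Suppose that some sequence of moves changes one of its walls, and stop at the first move that does so. Call that wall $I$. Choose walls $I_-$ and $I_+$ on its two sides, at distance greater than $\ell$ from $I$, such that the arc $\Omega$ from $I_-$ to $I_+$ inclusive has length at most $n$.

Every move in the sequence, including the last, avoids $I_\pm$, and no move can straddle a wall. A move between $I_-$ and $I_+$ alters only words inside $\Omega$. Since it preserves the counts, it merely permutes those words. A move outside $\Omega$ does not affect them.

After the last move, every word in $\Omega$ is therefore one that $\sigma$ showed in $\Omega$. Among these, each word of $I$ is determined by its head and also by its tail. The last move misses one of the two end words of $I$. The propagation argument of Lemma 2 now shows that $I$ is unchanged, a contradiction.

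**The plateau.** Let $\bar A(\sigma)$ be the average of $A$ over all configurations reachable from $\sigma$ by moves. As a diagonal operator, $\bar A$ commutes with $H_{\rm eff}$. Moreover $\|A-\bar A\|_2^2$ is the mean over $\sigma$ of the variance of $A$ on the class of $\sigma$.

For walled $\sigma$, the sites not covered by walls form cells of length at most $n$. Each move lies in one cell, and whether it is allowed depends only on that cell and the adjacent walls. The class is thus a product over cells, and variances add. The variance of $A$ is at most

$$
\sum_{\rm cells}\Big(\sum_{x\in\rm cell}|a_x|\Big)^2\le n\sum_{x\ \rm uncovered}|a_x|^2.
$$

For any other $\sigma$ it is at most $(\sum_x|a_x|)^2\le L$. Using $L\le e^\ell$, we find for large $K$

$$
\|A-\bar A\|_2^2\le nq+L^2q^\ell\le2\cdot2^{-K/4}.
$$

Finally $\|A(t)-A\|_2\le2\|A-\bar A\|_2$, so (2) gives $1-D(t)\le4\cdot2^{-K/4}\le2^{-K/5}$. ∎
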